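\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bH}{{\mathbf H}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\title[A residue proof of the Hamiltonian description]
{A residue proof of the Hamiltonian description of isomonodromic
deformations of parabolic connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Komyo's Hamiltonian description of the isomonodromic
vector fields on an affine open covering of the moduli space of parabolic
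connections. The proof is one application of the residue theorem, and it holds
for every genus, rank and choice of local exponents. One definition in the
original statement needs a repair. We make the repair and compare the two
statements.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g$, and let
$D=t_1+\cdots+t_n$ be a sum of $n\ge1$ distinct points. Fix $r\ge 1$ and complex
numbers $\nu^{(i)}_j$ ($1\le i\le n$, $0\le j<r$) whose sum is an integer. A
\emph{parabolic connection} with these exponents consists of a vector bundle $E$
of rank $r$, a connection $\nabla\colon E\to E\otimes\Omega^1_C(D)$, and complete
flags $E|_{t_i}=l^{(i)}_0\supset\cdots\supset l^{(i)}_r=0$, such that
$\res_{t_i}\nabla$ preserves the flag and acts on $l^{(i)}_j/l^{(i)}_{j+1}$ by
$\nu^{(i)}_j$. Let $(C,D)$ vary over a scheme $T$ which is \'etale over the
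moduli stack of pointed curves. By Inaba--Iwasaki--Saito \cite{IIS} and Inaba
\cite{In}, the stable parabolic connections form a smooth moduli space
$\cM\to T$ with symplectic fibers, and isomonodromic deformation lifts each vector
field $\mu$ on $T$ to an algebraic vector field $X_\mu$ on $\cM$. The symplectic
forms extend to a $2$-form $\omega$ whose kernel is spanned by the $X_\mu$; this
form goes back to Iwasaki \cite{Iw}.

Krichever \cite{Kr} wrote isomonodromic flows in higher genus in Hamiltonian form,
using Tyurin parameters. Hurtubise \cite{Hu} explained the Hamiltonians as
quadratic invariants of $\nabla-\nabla_0$ for a reference connection $\nabla_0$,
and Wong \cite{Wo} extended this to principal bundles. These works treat generic
bundles. Ben-Zvi--Frenkel \cite{BF} obtained isomonodromy Hamiltonians from the
Segal--Sugawara construction. The whole space $\cM$ was treated by Komyo \cite{Ko};
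see also \cite{Ko2} for rank two on $\mathbb P^1$. On each member of an affine open
covering of $\cM$ he chooses an \emph{initial connection} $\nabla_0$. To a
Kodaira--Spencer cocycle $\xi$ of $\mu$ he attaches a lift $v$ of $\mu$ and the
function $H=\frac12\langle\xi,\Tr(\nabla-\nabla_0)^2\rangle$. His main theorem
\cite[Theorem 4.15]{Ko} is the identity
\begin{equation}\label{eq:intro}
\omega(v,\cdot)=d_\eta H,
\end{equation}
where $d_\eta H$ is the differential of $H$ along the fibers of $\cM\to T$,
extended by zero on the isomonodromic directions.

Our aim is a short proof of \eqref{eq:intro} on all of $\cM$
(Theorem \ref{thm:main}). Let $A$ be the matrix of $\nabla$ in a rational frame,
let $B$ be its Lax partner, and let $w$ be tangent to a fiber of $\cM\to T$. Then
\eqref{eq:intro} says that the residues of $\Tr(B\,w(A))$ add up to zero. The use
of residues and Lax pairs is Krichever's idea, and the comparison with a flow that
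transports polar parts is Hurtubise's. We observe that the argument needs no
parametrization of bundles, no normal forms at the poles and no genericity. Nor
does it need the description of the total tangent sheaf of $\cM$ by Atiyah algebras
developed in \cite{Ko}. The only results quoted are those of \cite{In} which define
$\cM$, $\omega$ and $X_\mu$.

Our statement differs from the printed one in two respects.
\begin{enumerate}
\item In \cite{Ko} the field $v$ is the class of a \v Cech cochain which is
asserted to have no poles at the singularities of $\nabla_0$. For $r\ge2$ this
assertion can fail (Remark \ref{rem:poles}), so we define $v$ by a condition that
always makes sense. For a suitable representative of the Kodaira--Spencer class used
in \cite{Ko}, our field has the same pairing with every $w$ as that cochain. Hence
it is the field of \cite{Ko} whenever the latter exists
(Proposition \ref{prop:compare}).
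\item The identity requires a normalization of $\xi$, which is imposed in
\cite[Remark 4.12]{Ko}. We show that this condition is necessary and sufficient, and
we construct normalized cocycles near every point of $\cM$. We do not claim that the
particular classes chosen in \cite{Ko} can be normalized.
\end{enumerate}
The resulting Hamiltonian description (Corollary \ref{cor:main}) is unconditional.

Section \ref{sec:pre} recalls Inaba's results and writes the symplectic form as a
sum of residues. Section \ref{sec:imd} produces the Lax matrices.
Section \ref{sec:ham} contains the theorem and its corollary. It ends with the
comparison with \cite{Ko}, on which the proofs before it do not depend.

\section{Preliminaries}\label{sec:pre}

\subsection{The moduli space}

Let $(\cC,D)\to T$ be the family of pointed curves, and let $\varpi\colon\cM\to T$ be
the moduli space of parabolic connections with the given exponents which are stable
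for fixed generic weights. For $M\subset\cM$ open we put $\cC_M=\cC\times_TM$. We
write $(E,\nabla,l)$ for a universal family, and also for its restriction to the
curve $C$ over a closed point $x\in M$. The letter $d$ denotes the differential along
the curves. A tangent vector of $\cM$ is \emph{vertical} if $\varpi_*$ kills it.

On $C$, let $\cF^0\subset\mathcal End\,E$ be the sheaf of endomorphisms preserving the
flags. Let $\cF^1\subset\mathcal End\,E\otimes\Omega^1_C(D)$ be the sheaf of forms whose
residues map $l^{(i)}_j$ into $l^{(i)}_{j+1}$. The connection induces
$\nabla\colon\cF^0\to\cF^1$.

\begin{Thm}[{\cite[Theorem 2.1 and its proof, Propositions 7.2 and 8.1]{In}}]
\label{thm:inaba}\leavevmode
\begin{enumerate}
\item $\cM$ is a fine moduli scheme, smooth and quasi-projective over $T$.
\item The vertical tangent space at $x$ is $\bH^1(\cF^\bullet)$. If local isomorphisms
$\varphi_\alpha$ identify a first-order deformation of $(E,l)$ with the trivial one,
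its cocycle is given by
\[
\epsilon u_{\alpha\beta}=\varphi_\alpha\varphi_\beta^{-1}-1,\qquad
\epsilon b_\alpha=\varphi_\alpha\nabla_\epsilon\varphi_\alpha^{-1}-\nabla .
\]
Sending two cocycles $(u,b)$, $(u',b')$ to
\[
\bigl[\{\Tr(u_{\alpha\beta}u'_{\beta\gamma})\},\
\{\Tr(b_\alpha u'_{\alpha\beta}-u_{\alpha\beta}b'_\beta)\}\bigr]
\in\bH^2(\Omega_C^\bullet)\cong\mathbb C
\]
defines a nondegenerate algebraic relative $2$-form $\omega$.
\item There is an algebraic splitting $\mu\mapsto X_\mu$ of $\varpi_*$, the
isomonodromic splitting, with the following property. For $M$ affine, the relative
connection on the pull-back of the universal family by
$X_\mu\colon M[\epsilon]\to M$ extends to an integrable connection $\hat\nabla$
relative to $M$. This connection has logarithmic poles along $D$ and preserves the
subsheaves $\ker(E\to E|_{t_i}/l^{(i)}_j)$.
\end{enumerate}
\end{Thm}

Let $\eta(v)=v-X_{\varpi_*v}$ be the projection onto the vertical vectors. For
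arbitrary tangent vectors $v,v'$ and a function $H$ we put
\[
\omega(v,v')=\omega(\eta v,\eta v'),\qquad d_\eta H(v)=(\eta v)(H).
\]
By nondegeneracy, the kernel of $\omega$ consists of the isomonodromic vectors.

\subsection{Initial connections}

\begin{Def}
A \emph{chart} consists of an affine open set $M\subset\cM$ lying over an affine open
set $T'\subset T$, a closed subset $S\subset\cC_M$ which contains $D$ and is finite
over $M$, and a frame $s$ of $E$ on $U_0=\cC_M\setminus S$. Its \emph{initial
connection} is the relative connection $\nabla_0$ with $\nabla_0s=0$.
\end{Def}

The charts cover $\cM$. Indeed, let $M$ be a small affine neighborhood of $x$. Since
$D$ is ample on $\cC_M$, the bundle $E(mD)$ is globally generated for large $m$. Take
$r$ sections which are independent at one point of $C$. After shrinking $M$, their
determinant vanishes identically on no fiber, and we let $S$ be the union of its zero
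set and $D$.

Fix a chart. We write endomorphisms of $E$ as matrices in the frame $s$, and we denote
by $A$ the matrix of $\nabla-\nabla_0$. Thus $\nabla s=sA$, and
$\nabla u=du+[A,u]$ for an endomorphism $u$. For a meromorphic $1$-form $\theta$
defined near $S\cap C$ we put
\[
\Res\theta=\sum_{p\in S\cap C}\res_p\theta .
\]
Suppose that $U_1$ is a Zariski neighborhood of $S$ and $\theta$ is a regular relative
$1$-form on $U_0\cap U_1$. Then $\Res\theta$ is a regular function on $M$, namely the
\v Cech class of $\theta$ in $H^1(\Omega^1_{\cC_M/M})\cong\cO(M)$. We use the same
normalization of the trace in Theorem \ref{thm:inaba}(2).

\subsection{The symplectic form as a sum of residues}

Fix $x\in M$. Around each $p\in S\cap C$ choose a holomorphic frame $e$ of $E$ on a
small open subset of $\cC_M$, adapted to the flag if $p\in D$. Write $s=eG$ and
$\nabla e=e\Gamma$, so that $G$ is meromorphic and $A=G^{-1}\Gamma G+G^{-1}dG$.

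The curve does not change along a vertical vector $w\in T_xM$, so $w$ differentiates
functions, relative forms and relative vector fields. Put
\begin{equation}\label{eq:ub}
u(w)=G^{-1}w(G),\qquad b(w)=G^{-1}w(\Gamma)G .
\end{equation}
Since the exponents are constant, $b(w)$ is a section of $\cF^1$. Differentiating the
formula for $A$ gives
\begin{equation}\label{eq:wA}
w(A)=b(w)+\nabla u(w).
\end{equation}
For a matrix function $u$ and a matrix $1$-form $b$, both meromorphic near $S\cap C$,
put
\[
\Psi(u,b;w)=\Res\Tr\bigl(b\,u(w)-u\,w(A)\bigr).
\]

\begin{Lem}\label{lem:psi}
Let $w,w'$ be vertical, and let $\chi$ be a section of $\cF^0$ near $S\cap C$. Then
\begin{enumerate}
\item $\Psi(u(w'),b(w');w)=\omega(w',w)$;
\item $\Psi(-\chi,\nabla\chi;w)=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Cover $C$ by disjoint discs around the points of $S$ and by $C\setminus S$, and
trivialize the deformation $w$ by the frames $e$ and $s$. If $\alpha$ labels a disc and
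$\beta$ labels $C\setminus S$, then $u_{\alpha\beta}=u(w)$, $b_\alpha=b(w)$ and
$b_\beta=w(A)$. There are no triple intersections, so (1) is the formula in
Theorem \ref{thm:inaba}(2).

(2) By \eqref{eq:wA}, the left side is
$\Res\bigl(d\Tr(\chi\,u(w))+\Tr(\chi\,b(w))\bigr)$. The first form is exact. The second
is holomorphic, because $\chi$ preserves the flags and the residues of $b(w)$ lower
them.
\end{proof}

\section{Isomonodromic deformation}\label{sec:imd}

\subsection{Kodaira--Spencer cocycles}

Let $\mu$ be a nowhere vanishing vector field on $T'$. A \emph{lift} of $\mu$ over a
Zariski open set $U\subset\cC_M$ is a section over $U$ of the pull-back of
$\Theta_\cC(-\log D)$ which projects to $\mu$.

\begin{Def}
A \emph{Kodaira--Spencer cocycle} of $\mu$ is a relative vector field
$\xi=\partial_1-\partial_0$ on $U_0\cap U_1$, where $\partial_0$ is a lift of $\mu$ over
$U_0$ and $\partial_1$ is a lift over a Zariski neighborhood $U_1$ of $S$.
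\end{Def}

We write contraction with $\xi$ as a product; for instance, $\xi A$ is a matrix
function.

Let $v\in T_xM$ lie over $\mu$. Then $(\partial_i,v)$ is a vector field of
$\cC_M=\cC\times_TM$ along $C\cap U_i$, and it trivializes the first-order deformation of
$C\cap U_i$. For a function or relative form $F$, let $v(F)$ be the coefficient of
$\epsilon$ in the trivialization given by $(\partial_1,v)$. Define $u(v)$ and $b(v)$ as
in \eqref{eq:ub}. For vertical $w$ we have $(\partial_1,v+w)=(\partial_1,v)+(0,w)$, and
hence
\begin{equation}\label{eq:add}
u(v+w)=u(v)+u(w),\qquad b(v+w)=b(v)+b(w).
\end{equation}

\subsection{The Lax matrices}

Put $X=X_\mu$, and define matrices $B_0$ and $B_1$ by
$\hat\nabla_{(\partial_i,X)}s=sB_i$. Then
\begin{equation}\label{eq:B}
B_0\text{ is regular on }C\setminus S,\qquad B_1=B_0+\xi A .
\end{equation}

\begin{Lem}\label{lem:lax}
There is a section $\chi$ of $\cF^0$ near $S\cap C$ such that
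\[
u(X)=B_1-\chi,\qquad b(X)=\nabla\chi .
\]
\end{Lem}

\begin{proof}
In the trivialization given by $(\partial_1,X)$, write
\[
\hat\nabla e=e\bigl(\Gamma+\epsilon X(\Gamma)+\Lambda\,d\epsilon\bigr).
\]
As $\partial_1$ is tangent to $D$, Theorem \ref{thm:inaba}(3) shows that $\Lambda$ is
holomorphic and preserves the flags. So $\chi=G^{-1}\Lambda G$ is a section of $\cF^0$.
Integrability means $X(\Gamma)=d\Lambda+[\Gamma,\Lambda]$, that is, $b(X)=\nabla\chi$.
Applying $\hat\nabla_{(\partial_1,X)}$ to $s=eG$ gives $B_1=\chi+u(X)$.
\end{proof}

\section{Hamiltonian description}\label{sec:ham}

\subsection{Vector fields associated to $\nabla_0$}

\begin{Def}\label{def:v}
Let $v_\xi(x)\in T_xM$ be the unique vector $v$ over $\mu$ such that
\[
\Psi(u(v),b(v);w)=0\quad\text{for every vertical }w .
\]
\end{Def}

By \eqref{eq:add} and Lemma \ref{lem:psi}(1), replacing $v$ by $v+w'$ adds
$\omega(w',w)$ to the left side. So existence and uniqueness follow from the
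nondegeneracy of $\omega$ on vertical vectors. This is the usual construction of
horizontal lifts in a symplectic fibration \cite{GLS}.

The definition involves only the local data $(G,\Gamma)$ along $S$, and makes no
reference to the isomonodromic flow. If some $v$ over $\mu$ transports these data
unchanged to sufficiently high order, in the manner of the auxiliary flow of \cite{Hu},
then $v=v_\xi$.

\subsection{Hamiltonians}

\begin{Def}
The \emph{Hamiltonian} of $\xi$ is
\[
H_\xi=\tfrac12\Res\bigl(\xi\Tr(\nabla-\nabla_0)^2\bigr)
=\tfrac12\Res(\xi\Tr A^2)\in\cO(M).
\]
We call $\xi$ \emph{normalized} if $\Res\bigl(w(\xi)\Tr A^2\bigr)=0$ for every vertical
$w$.
\end{Def}

These are the formula of \cite[Definition 4.13]{Ko} and the condition of
\cite[Remark 4.12]{Ko}.

\begin{Prop}\label{prop:exist}
Every point of a chart has a neighborhood on which $\mu$ has a normalized
Kodaira--Spencer cocycle.
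\end{Prop}

\begin{proof}
Choose an affine open set $V\subset\cC_{T'}$ containing the finite set $S\cap C$, and
shrink $M$ so that $S\subset U_1:=V\times_TM$. The sheaf $\Theta_\cC(-\log D)$ maps onto
the pull-back of $\Theta_T$, so $\mu$ lifts over each of the affine schemes
$\cC_{T'}\setminus D$ and $V$. Let $\partial_0$ and $\partial_1$ be the pull-backs of these
lifts. Then $\xi$ is pulled back from $\cC$, and $w(\xi)=0$ for vertical $w$.
\end{proof}

\subsection{The main theorem}

\begin{Thm}\label{thm:main}
Let $\xi$ be a Kodaira--Spencer cocycle of $\mu$ on any chart. Then $v_\xi$ is an
algebraic vector field, independent of the frames $e$, and
\begin{equation}\label{eq:key}
\omega(v_\xi,w)=\Res\Tr\bigl(\xi A\,w(A)\bigr)\quad\text{for every vertical }w .
\end{equation}
The equality of $1$-forms
\[
\omega(v_\xi,\cdot)=d_\eta H_\xi
\]
holds on $M$ if and only if $\xi$ is normalized.
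\end{Thm}

\begin{proof}
We have $\omega(v_\xi,w)=\omega(v_\xi-X,w)$, and $v_\xi-X$ is vertical. Therefore
\begin{align*}
\omega(v_\xi,w)
&=-\Psi(u(X),b(X);w)
 &&\text{by Lemma \ref{lem:psi}(1), \eqref{eq:add}, Definition \ref{def:v},}\\
&=\Res\Tr\bigl(B_1\,w(A)\bigr)
 &&\text{by Lemmas \ref{lem:lax} and \ref{lem:psi}(2).}
\end{align*}
Now substitute $B_1=B_0+\xi A$ from \eqref{eq:B}. The form $\Tr(B_0\,w(A))$ is regular on
$C\setminus S$, so its residues on $S$ add up to zero. This proves \eqref{eq:key}. The
right side of \eqref{eq:key} is an algebraic relative $1$-form on $M$ which does not
involve $e$. Hence $v_\xi-X$, and with it $v_\xi$, is algebraic and independent of $e$.

On the fiber of $\varpi$ near $x$, the operation $\Res$ is given by integration over fixed
small circles around $S\cap C$. Differentiating under the integral sign, we get
\[
w(H_\xi)=\Res\Tr\bigl(\xi A\,w(A)\bigr)+\tfrac12\Res\bigl(w(\xi)\Tr A^2\bigr).
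\]
So $\omega(v_\xi,\cdot)$ and $d_\eta H_\xi$ agree on vertical vectors exactly when $\xi$
is normalized. Both forms vanish on isomonodromic vectors.
\end{proof}

Let $2N$ be the dimension of the fibers of $\varpi$. A \emph{symplectic frame} is an
algebraic frame $\partial_{q_i},\partial_{p_i}$ ($1\le i\le N$) of $\Theta_{M/T}$ with
$\omega(\partial_{q_i},\partial_{p_j})=\delta_{ij}$ and
$\omega(\partial_{q_i},\partial_{q_j})=\omega(\partial_{p_i},\partial_{p_j})=0$. The fields
are not required to commute. Such a frame is a hypothesis of
\cite[Corollary 4.17]{Ko}.

\begin{Cor}\label{cor:main}
The space $\cM$ is covered by charts which carry a symplectic frame and normalized
cocycles $\xi_k$ for a frame $\mu_1,\dots,\mu_{3g-3+n}$ of $\Theta_{T'}$. On any such
chart, with $H_k=H_{\xi_k}$,
\[
X_{\mu_k}=v_{\xi_k}-\sum_{i=1}^N
\bigl(\partial_{p_i}(H_k)\,\partial_{q_i}-\partial_{q_i}(H_k)\,\partial_{p_i}\bigr).
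\]
\end{Cor}

\begin{proof}
The symplectic Gram--Schmidt process works over the local ring $\cO_{\cM,x}$, so symplectic
frames exist near $x$. Normalized cocycles exist by Proposition \ref{prop:exist}. Let $Z$
be the sum in the formula. Evaluating on the frame shows that $\omega(Z,w)=w(H_k)$ for
vertical $w$. By Theorem \ref{thm:main}, the vertical field $v_{\xi_k}-X_{\mu_k}$ has the
same property, so it equals $Z$.
\end{proof}

\subsection{Comparison with the original formulation}

The construction in \cite[Section 4.1]{Ko} starts from a map
$\sigma\colon\cO^{\oplus r}_{\cC_M}\to E\otimes\cO_\cC(m)$ and a section of $\cO_\cC(m)$,
where $\cO_\cC(1)$ is relatively ample and $m$ is large. Let $D(\sigma)$ be the divisor of
$\det\sigma$, and let $D(m)$ be the pull-back of the divisor of the section. The divisor
$S=D+D(m)+D(\sigma)$ is required to be reduced on every fiber. Dividing $\sigma$ by the
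section gives a frame $s$ outside $S$. So we have a chart, with the same $\nabla_0$ as in
\cite{Ko}. We work locally on $M$ and take $U_1$ affine.

The class $\hat\mu\in H^1(\Theta_{\cC_M/M}(-2S))$ used in \cite{Ko} is a preimage of the
Kodaira--Spencer class of $(\cC_M,S)$ in the direction $X$. It is therefore represented by
a cocycle $\xi=\partial_1-\partial_0$ for which $(\partial_1,X)$ is tangent to $S$, and the
Hamiltonian of \cite{Ko} is $H_\xi$.

Trivialize the isomonodromic deformation of $E$ over $U_i$ by $\hat\nabla$ along
$(\partial_i,X)$. Then $\nabla$ is constant and the transition map is
$1+\epsilon\nabla_\xi$. Thus $X$ has the cocycle $(\nabla_\xi,0)$, as in \cite{BHH}, and the
projection $\eta$ of \cite{Ko}, which subtracts this cocycle, agrees with ours. The frame
$s(1-\epsilon B_i)$ is constant in these trivializations, so $\nabla_0$ varies by $-dB_i$.
The cochain $v_{\hat\mu}$ of \cite[Lemma 4.7]{Ko} consists of $(\nabla_0)_\xi$ and the
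negatives $dB_0$, $dB_1$ of these variations. Applying $\eta$ replaces $(\nabla_0)_\xi$ by
$-\xi A$. Hence the left side of \cite[Theorem 4.15]{Ko}, evaluated on a vertical $w$, is
\begin{equation}\label{eq:komyo}
\omega(v_{\hat\mu},w):=\Psi(-\xi A,dB_1;w).
\end{equation}
Here we use frames $e$ compatible with $\sigma$ in the sense of
\cite[Definition 4.4]{Ko}; they are recalled in the proof below. If the cochain has no
poles, the choice of frames is immaterial.

The number \eqref{eq:komyo} depends neither on the preimage $\hat\mu$ nor on its
representative. A change of $\partial_0$ has no effect by the residue theorem. Adding a
section $\zeta$ of $\Theta_{\cC_M/M}(-S)$ to $\partial_1$ adds $(-\zeta A,\nabla(\zeta A))$
to $(-\xi A,dB_1)$, and Lemma \ref{lem:psi}(2) applies because $\zeta A$ lies in $\cF^0$.

\begin{Prop}\label{prop:compare}
The class $\hat\mu$ has a representative $\xi$ such that
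$\omega(v_{\hat\mu},w)=\omega(v_\xi,w)$ for every vertical $w$. In particular, if the
cochain $v_{\hat\mu}$ defines a vector field, that field is $v_\xi$. The identity
$\omega(v_{\hat\mu},\cdot)=d_\eta H_\xi$ of \cite[Theorem 4.15]{Ko} holds if and only if
this representative is normalized.
\end{Prop}

\begin{proof}
By \eqref{eq:key} and \eqref{eq:komyo}, the difference of the two pairings is
$\Res\Tr(dB_1\,u(w))$. Let $f$ be a local equation of $D(m)$ pulled back from $\cC$, and let
$J_{ij}$ denote the matrix units.

At a point of $D$ the matrix $G$ is invertible, so $u(w)$ and $B_1=u(X)+\chi$ are
holomorphic. At a point of $D(m)$ a compatible frame has $G=f^{-1}$, so $u(w)=0$. At
$p\in D(\sigma)$ a compatible frame has
\[
G=f^{-1}\diag(h,1,\dots,1)\,K,
\]
where $f$ is a unit, $h$ is an equation of $D(\sigma)$, and $K$ is an invertible matrix of
regular functions on $D(\sigma)$, extended to be constant along the curves. Put
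$\Pi=K^{-1}J_{11}K=G^{-1}J_{11}G$. Then
\[
u(w)=K^{-1}w(K)+\frac{w(h)}{h}\,\Pi .
\]
The first term is constant on $C$, so the residue at $p$ equals
\[
\res_p\frac{w(h)}{h}\,d\Tr(\Pi B_1).
\]
By Lemma \ref{lem:lax}, $\Tr(\Pi B_1)$ differs from $(G\chi G^{-1})_{11}+X(h)/h$ by a
holomorphic function. It is therefore holomorphic, as $(\partial_1,X)$ is tangent to $S$. So
it suffices to make $d\Tr(\Pi B_1)$ vanish along $D(\sigma)$.

Add to $\partial_1$ a section $\zeta$ of $\Theta_{\cC_M/M}(-2S)$. This preserves $\hat\mu$
and adds $\zeta A$ to $B_1$. The form $\Tr(\Pi A)-dh/h$ is holomorphic. So if
$\zeta=c\,h^2\partial/\partial h$ near $p$, the value of $d\Tr(\Pi B_1)$ at $p$ changes by
$c(p)\,dh$. Since $U_1$ is affine, the image of $\zeta$ in
$\Theta_{\cC_M/M}(-2S)|_{D(\sigma)}$ can be prescribed at will. This proves the first
assertion. The others follow from nondegeneracy and Theorem \ref{thm:main}.
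\end{proof}

\begin{Rem}
Some normalization is unavoidable in the formulation of \cite{Ko}. The quadratic
differential $\Tr A^2$ has leading term $(dh/h)^2$ along $D(\sigma)$. Changing the preimage
$\hat\mu$ thus adds an arbitrary function to the Hamiltonian, while \eqref{eq:komyo} is
unchanged.
\end{Rem}

\begin{Rem}\label{rem:poles}
For $r\ge2$ the cochain $v_{\hat\mu}$ can have poles on $D(\sigma)$, contrary to
\cite[Lemma 4.7]{Ko}. This is the reason for Definition \ref{def:v}.

Let $p\in D(\sigma)\cap C$. In the frame $e$, the form $dB_1$ has the matrix
$Y=G\,dB_1\,G^{-1}$. If $G^{-1}LG$ is added to $B_1$, with $L$ holomorphic at $p$, then $Y$
changes by $dL-[dG\,G^{-1},L]$. So $\res_pY$ changes by $-[J_{11},L(p)]$. A change of
$\partial_1$ among the lifts tangent to $S$ has $L(p)\in\mathbb CJ_{11}$, and hence does not
affect $\res_pY$.

Take $\phi\in\cO(M)$ with $\phi(x)=0$ and $X(\phi)(x)=1$. As $m$ is large, there is a map
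$\tau\colon\cO^{\oplus r}_{\cC_M}\to E\otimes\cO_\cC(m)$ which agrees with $J_{12}\sigma$ on
the subscheme $2p\subset C$, where $J_{12}$ acts through the frame $e$. Near $x$, the map
$\sigma'=\sigma+\phi\tau$ satisfies the same requirements as $\sigma$. On the first-order
deformation of $C$ along $X$ we have $\sigma'=(1+\epsilon L)\sigma$ near $p$, with $L$
holomorphic and $L(p)=J_{12}$. So $D(\sigma')$ and $D(\sigma)$ agree there, and passing to
$\sigma'$ adds $G^{-1}LG$ to $B_1$. Thus $\res_pY$ changes by $-J_{12}\ne0$. For at least one
of $\sigma$ and $\sigma'$, the cochain has a pole at $p$.
\end{Rem}

\end{document}
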